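\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\T}{\mathsf T}
\newcommand{\F}{\mathrm F}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\re}{r_{\mathrm e}}
\newcommand{\de}{d_{\mathrm e}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}

\title{Optimal Normal Approximation of Singular Subspaces\\ down to the Separation Threshold}
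\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d_1\times d_2$ matrix of rank $r$, with $d_1\le d_2$, is observed in i.i.d.\ Gaussian noise. We prove a normal approximation in total variation for the projection distance between its empirical and true singular subspaces, valid as soon as the signal separates from the noise spectrum. The rank may be proportional to $d_1$, and the aspect ratio and condition number are arbitrary. For $r=o(d_1)$, it suffices that the smallest singular value $\lambda_r$ exceed $(d_1d_2)^{1/4}$ by a fixed factor. For $r\le d_1/2$, the error is of order $(\re d_1)^{-1/2}$, where $\re\in[1,r]$ is an effective rank. We show that neither the threshold nor the rate can be improved in general. The centering and normalization are explicit. For well-conditioned signals, the earlier theorem with diverging rank required $r^3\ll d_2$ and $\lambda_r\gg\sqrt{rd_2}$.
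\end{abstract}

\section{Introduction}

Spectral methods for denoising, clustering and dimension reduction estimate a subspace by the leading singular vectors of a noisy matrix. The size of the error is well understood, both for deterministic perturbations \cite{wedin} and in the minimax sense \cite{caizhang}. Inference requires its distribution. This is a finer question, because in high dimensions the mean of the loss is much larger than its standard deviation.

Let $M=U\Lambda V^\T\in\RR^{d_1\times d_2}$, where $U,V$ have $r$ orthonormal columns and $\Lambda=\diag(\lambda_1,\dots,\lambda_r)$ with $\lambda_1\ge\dots\ge\lambda_r>0$. We take $d_1\le d_2$ and exclude the trivial case $r=d_2$. We observe
\[
\hat M=M+Z,\qquad Z_{ij}\stackrel{\rm i.i.d.}{\sim}\cN(0,1).
\]
Let $\hat\lambda_1\ge\hat\lambda_2\ge\cdots$ be the singular values of $\hat M$, with $\hat\lambda_{d_1+1}=0$, and let $\hat U,\hat V$ contain its $r$ leading singular vectors. The loss is
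\[
D={\rm dist}^2[(\hat U,\hat V),(U,V)]=\|\hat U\hat U^\T-UU^\T\|_\F^2+\|\hat V\hat V^\T-VV^\T\|_\F^2 .
\]

Two earlier results are closest to ours. Xia \cite[Theorem 2]{xia} assumes $3r\le d_2$ and $\lambda_r\ge C\sqrt{d_2}$. For $\lambda_1=O(\lambda_r)$, his bound on the Kolmogorov distance between the standardized loss and $\cN(0,1)$ has order
\begin{equation}\label{eq:xia}
\big(rd_2/\lambda_r^2\big)^{1/4}+\big(r^3/d_2\big)^{1/2}.
\end{equation}
Bao, Ding and Wang \cite{bdw} find the limit law of each summand of $D$ at any fixed distance above the phase transition $(d_1d_2)^{1/4}$ of \cite{bgn}. They allow non-Gaussian noise. Their rank is fixed, $d_1$ and $d_2$ are comparable, and the numbers $\lambda_j/\sqrt{d_2}$ are bounded and separated from each other.

For growing rank and comparable dimensions, exact separation of the spectrum is proved in \cite{lv,capitaine}, and first order limits of the singular subspaces for $r=o(d_1)$ in \cite{shmalo}. A central limit theorem for a corrected subspace estimator is given in \cite{vml}. Fluctuations of spectral projectors have also been studied in principal component analysis \cite{kl,hyh,hhy} and for common subspaces of several matrices \cite{agterberg}.

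We obtain the following results.
\begin{enumerate}
\item A single number $\theta_\star$ measures the noise level relative to the signal, and the normal approximation holds when $\theta_\star<1$. For $r=o(d_1)$, this reaches the phase transition at every aspect ratio. At every rank, $\lambda_r\ge4(d_1d_2)^{1/4}$ suffices.
\item The error is measured in total variation. For well-conditioned signals in the setting of \cite{xia}, the bound \eqref{eq:xia} is replaced by $(rd_2)^{-1/2}$. Thus a larger rank improves the approximation.
\item The same rate holds with an explicit centering and normalization. These have closed forms, at the cost of a further error $\sqrt{rd_2}/\lambda_r^2$, when $3r\le d_2$ and $\lambda_r^2$ is at least of order $d_2$.
\item The rate is attained, and below the phase transition normality can fail under every normalization.
\end{enumerate}
Our constants are polynomial in $(1-\theta_\star)^{-1}$, so the signal may approach the threshold at some polynomial speed. The exponent is not optimized, and we do not reach the critical window.

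Section~\ref{sec:rep} gives the separation condition and a representation of $D$. Section~\ref{sec:normal} states the main theorem. Sections~\ref{sec:bias} and~\ref{sec:explicit} make the normalization explicit, Section~\ref{sec:cr} gives confidence regions, and Section~\ref{sec:opt} treats optimality. All proofs are in Section~\ref{sec:proofs}.

\section{Representation formula of the projection distance}\label{sec:rep}

Put $p=d_1-r$, $q=d_2-r$, $d_\star=p+q$, $\ell_j=\lambda_j^2$ and $h_j(w)=(w-\ell_j)^{-1}$. For complex $w$, define
\[
u(w)=|w|\sum_j|h_j(w)|^2,\qquad v(w)=\sum_j\ell_j|h_j(w)|^2,\qquad
\theta(w)=v+\sqrt{\Big(\frac p{|w|}+u\Big)\Big(\frac q{|w|}+u\Big)}.
\]
Our separation condition is
\begin{equation}\label{eq:A}
\theta_\star:=\inf_{0<w<\ell_r}\theta(w)\le1-\delta\qquad\text{for some }\delta\in(0,1).\tag{A}
\end{equation}
The number $\delta$ may depend on all other parameters. We write $x\lesssim y$ or $x=O(y)$ if $|x|\le C\delta^{-C}y$ for an absolute constant $C$, and $x\asymp y$ for a two-sided bound. The letter $c$ denotes positive constants with $c\asymp1$. ``Small enough'' and ``large enough'' refer to thresholds of this kind.

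\begin{lemma}\label{lem:theta}
For all $d_1,d_2,r$ and $\Lambda$,
\[
\frac{\sqrt{pq}}{\lambda_r^2}\le\theta_\star\le\frac{\sqrt{d_1d_2}}{\lambda_r^2}\Big(1+9\Big(\frac r{d_1}\Big)^{1/3}\Big).
\]
\end{lemma}

Under \eqref{eq:A}, $\|Z\|$ can be much larger than $\lambda_r$, so the perturbation series of \cite{xia} is unavailable. We use instead the change of spectral variable known for information-plus-noise matrices \cite{ds,lv}:
\[
s(w)=\sum_jh_j(w),\qquad a(w)=1+\frac pw+s(w),\qquad b(w)=1+\frac qw+s(w),\qquad\varphi(w)=w\,a(w)b(w).
\]
For $k=1,2$, let $\xi_k\ge0$ be the largest solution of
\[
\xi_k=d_k-r+\sum_j\frac{\xi_k}{\xi_k+\ell_j}.
\]
Call $w_0\in(0,\ell_r)$ \emph{admissible} if $\theta(w_0)<1$. For such $w_0$, let $\gamma$ be the positively oriented boundary of
\[
\{|w|<w_0\}\cup\{|w+\xi_2|<\xi_2/2\}.
\]
Finally, put
\[
g_j=\frac{\ell_j}{\sqrt{q+\ell_j}},\qquad g=g_r,\qquad\varsigma^2=\sum_jg_j^{-2}.
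\]

\begin{theorem}\label{thm:rep}
Assume \eqref{eq:A}. There is an admissible $w_0$ such that, with probability at least $1-3e^{-cg^2}$, we have $\hat\lambda_r-\hat\lambda_{r+1}\ge cg$ and
\begin{equation}\label{eq:rep}
D=\frac1{\pi\ii}\oint_\gamma\Big[\tr U^\T\big(\varphi(w)-\hat M\hat M^\T\big)^{-1}U+\tr V^\T\big(\varphi(w)-\hat M^\T\hat M\big)^{-1}V\Big]\varphi'(w)\,dw .
\end{equation}
\end{theorem}

For the gap that concerns us, this is a finite-sample form of exact separation \cite{lv,capitaine}, uniform in the aspect ratio and in $\lambda_1$.

\section{Normal approximation of the projection distance}\label{sec:normal}

Define the effective rank, the effective dimension and the rate by
\[
\re=\sum_{j=1}^r\Big(\frac g{g_j}\Big)^4,\qquad
\de=p+q\Big(\frac{\ell_r}{q+\ell_r}\Big)^5,\qquad
\eps=\frac1{\sqrt{\re\de}}\Big(1+\sqrt{\frac r{\de}}\Big).
\]
Always $1\le\re\le r$, and $\re$ has order $r$ if $\lambda_1/\lambda_r$ is bounded. We write $\dtv(Y,\cN)$ for the total variation distance between the law of $Y$ and $\cN(0,1)$.

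\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, under \eqref{eq:A},
\[
\dtv\Big(\frac{D-\EE D}{\sqrt{\Var D}},\cN\Big)\le C\delta^{-C}\eps .
\]
\end{theorem}

If $r\le d_1/2$, then $\de\ge d_1/2\ge r$, and therefore
\[
\eps\le\frac3{\sqrt{\re d_1}} .
\]
For fixed $\delta$, asymptotic normality then needs only $d_1\to\infty$. If instead
\begin{equation}\label{eq:B}
3r\le d_2\qquad\text{and}\qquad\lambda_r^2\ge\delta d_2,\tag{B}
\end{equation}
then $\de\asymp d_2$ and $g_j\asymp\lambda_j$, so that
\begin{equation}\label{eq:epsB}
\eps\asymp\frac1{\sqrt{d_2}\,\lambda_r^2\|\Lambda^{-2}\|_\F}\le\frac1{\sqrt{d_2}} .
\end{equation}
By Lemma~\ref{lem:theta}, \eqref{eq:A} and \eqref{eq:B} hold with $\delta=1/2$ whenever $3r\le d_2$ and $\lambda_r^2\ge20d_2$. This covers the setting of \cite{xia}.

The Gaussian approximation comes from a variant of the second order Poincar\'e inequality \cite{chatterjee,npr}. The usual form contains a moment of the gradient, which we avoid.

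\begin{lemma}\label{lem:hess}
Let $F\in C^2(\RR^n)$ satisfy $\|\nabla^2F\|\le h$ everywhere. Let $Y=F(\zeta)$ with $\zeta\sim\cN(0,I_n)$, and suppose $\Var Y>0$. Then
\[
\dtv\Big(\frac{Y-\EE Y}{\sqrt{\Var Y}},\cN\Big)\le\frac{4h}{\sqrt{\Var Y}} .
\]
\end{lemma}

\section{Approximating the bias and the variance}\label{sec:bias}

The leading term of $\EE D$ is
\[
B=2d_\star\|\Lambda^{-1}\|_\F^2-2(d_2-d_1)\sum_{j=1}^r\Big(\frac1{\lambda_j^2+\xi_1}-\frac1{\lambda_j^2+\xi_2}\Big).
\]
Replacing $(\xi_1,\xi_2)$ by $(p,q)$ gives the correction $B_\infty$ of \cite{xia}. To describe the next term and the variance, set
\begin{gather*}
S_0=\sum_jh_j(w)h_j(w'),\qquad S_1=\sum_j\ell_jh_j(w)h_j(w'),\\
\Pi=ww'\Big(\frac{pe^{\beta_1}}{ww'}+S_0\Big)\Big(\frac{qe^{\beta_2}}{ww'}+S_0\Big),\qquad
\Psi=-\log\big[(1-S_1)^2-\Pi\big],
\end{gather*}
where the logarithm is given by its power series in $S_1$ and $\Pi$. Define the operators
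\[
\cD_w=\frac{\varphi'(w)}{a(w)}\partial_{\beta_1}+\frac{\varphi'(w)}{b(w)}\partial_{\beta_2}-\Big(p\frac{b(w)}{a(w)}+q\frac{a(w)}{b(w)}\Big)\partial_w,
\qquad\cI_w[f]=-\frac1{2\pi\ii}\oint_\gamma f(w)\frac{dw}w .
\]
With all derivatives evaluated at $\beta_1=\beta_2=0$, put
\begin{equation}\label{eq:musigma}
\mu=B+2\,\cI_w\big[(\cD_w\Psi)|_{w'=w}\big],\qquad\sigma^2=8\,\cI_w\cI_{w'}\big[\cD_w\cD_{w'}\Psi\big].
\end{equation}
Section~\ref{sec:lower} shows that these numbers are real and do not depend on the admissible $w_0$.

\begin{lemma}[Mean and variance]\label{lem:moments}
Assume \eqref{eq:A}. If $\eps$ is small enough, then
\[
|\EE D-\mu|\lesssim\varsigma g^{-2},\qquad|\Var D-\sigma^2|\lesssim\varsigma^2g^{-2}.
\]
\end{lemma}

\begin{lemma}[Non-degeneracy]\label{lem:lower}
Under \eqref{eq:A},
\[
\sigma^2\gtrsim\sum_j\Big(\frac p{g_j^4}+\frac{q\ell_j}{(q+\ell_j)^3}\Big)\ge\frac{\re\de}{g^4}.
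\]
\end{lemma}

When the rank is small or the signal is strong, the variance is nearly additive over the singular values. Put
\[
\psi_1(\ell)=\frac{\ell^2-pq}{\ell(\ell+p)},\qquad\psi_2(\ell)=\frac{\ell^2-pq}{\ell(\ell+q)},\qquad\psi=\psi_1+\psi_2,\qquad y_k(\ell)=k\psi(\ell)-\ell\psi'(\ell),
\]
and define, by an elementary series,
\[
\mathcal V(\ell)=\frac8{\ell^2}\sum_{k\ge0}\Big(\frac{pq}{\ell^2}\Big)^k\Big[2\ell y_k^2+p(y_k+\psi_1)^2+q(y_k+\psi_2)^2\Big],\qquad\sigma_0^2=\sum_j\mathcal V(\ell_j).
\]

\begin{lemma}[Closed forms]\label{lem:closed}
Assume \eqref{eq:A} and \eqref{eq:B}. If $\sqrt{rd_2}/\lambda_r^2$ is small enough, then
\[
\frac{|\mu-B|}\sigma\lesssim\frac{\sqrt{rd_2}}{\lambda_r^2},\qquad\Big|\frac{\sigma_0^2}{\sigma^2}-1\Big|\lesssim\frac r{\lambda_r^2}.
\]
\end{lemma}

\section{Normal approximation with explicit bias corrections}\label{sec:explicit}

\begin{theorem}[Full correction]\label{thm:explicit}
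Under \eqref{eq:A}, $\dtv\big((D-\mu)/\sigma,\cN\big)\lesssim\eps$.
\end{theorem}

\begin{theorem}[Closed form correction]\label{thm:closed}
Under \eqref{eq:A} and \eqref{eq:B},
\[
\dtv\Big(\frac{D-B}{\sigma_0},\cN\Big)\lesssim\eps+\frac{\sqrt{rd_2}}{\lambda_r^2},\qquad
\dtv\Big(\frac{D-B}{\sqrt{8d_\star}\|\Lambda^{-2}\|_\F},\cN\Big)\lesssim\eps+\frac{d_2}{\lambda_r^2}.
\]
\end{theorem}

For fixed $\delta$, the first bound tends to zero whenever $r=o(d_2)$, by \eqref{eq:epsB}. The second statistic has the normalizing factor of \cite{xia}. It is asymptotically normal as $d_2\to\infty$ if $\lambda_r\gg\sqrt{d_2}$, for every $r\le d_2/3$ and every condition number.

\section{Confidence regions}\label{sec:cr}

Let $\Phi$ be the standard normal distribution function and $z_{\alpha/2}=\Phi^{-1}(1-\alpha/2)$. Among pairs $L\in\RR^{d_1\times r}$, $R\in\RR^{d_2\times r}$ with orthonormal columns, define
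\[
\mathcal M_\alpha=\Big\{(L,R):\big|{\rm dist}^2[(L,R),(\hat U,\hat V)]-\mu\big|\le z_{\alpha/2}\,\sigma\Big\}.
\]
Applying Theorem~\ref{thm:explicit} to the interval $[-z_{\alpha/2},z_{\alpha/2}]$ gives the coverage.

\begin{theorem}
Under \eqref{eq:A}, $\big|\PP\big((U,V)\in\mathcal M_\alpha\big)-(1-\alpha)\big|\lesssim\eps$ for all $\alpha\in(0,1)$.
\end{theorem}

Like the region in \cite{xia}, this one uses the true $\Lambda$. We do not analyze the effect of estimating it.

\section{Optimality}\label{sec:opt}

Let $\mathcal K(D)=\inf_{x_0\in\RR,\,x_1>0}\sup_x|\PP(D\le x_0+x_1x)-\Phi(x)|$. This bounds the total variation error from below under every normalization.

\begin{theorem}\label{thm:opt}
There is an absolute constant $c_\star>0$ with the following properties.
\begin{enumerate}
\item[(i)] Fix $d_1,d_2$ and $1\le r_0\le r\le\min(d_1,d_2/2)$. Let $r_0$ singular values equal $\lambda$, and let the other $r-r_0$ equal $\lambda^2$. As $\lambda\to\infty$, we have $\theta_\star\to0$, $\re\to r_0$ and $\liminf\mathcal K(D)/\eps\ge c_\star$.
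\item[(ii)] Let $r=1$, $d_1=d_2=d$ and $\lambda_1=t\sqrt d$, with $t\in(0,1)$ fixed. Then $\liminf_{d\to\infty}\mathcal K(D)\ge c_\star$.
\end{enumerate}
\end{theorem}

In the model of (ii), Theorem~\ref{thm:main} gives an error of order $d^{-1/2}$ for every fixed $t>1$. Since $\theta_\star\to t^{-2}$, the threshold $1$ in \eqref{eq:A} cannot be raised.

\section{Proofs}\label{sec:proofs}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_n$ for the Schatten norms. A matrix with Frobenius norm $\lesssim y$ is denoted by $O_\F(y)$.

\subsection{Proofs of Lemmas \ref{lem:theta} and \ref{lem:hess}}

\begin{proof}[Proof of Lemma~\ref{lem:theta}]
The lower bound follows from $\theta(w)\ge\sqrt{pq}/w$. For the upper bound, take $x=\frac12(r/d_1)^{1/3}$ and $w=(1-x)\ell_r$. Then $u\le v\le r/(x^2\ell_r)=8xd_1/\ell_r$, and
\[
\theta(w)\le v+\sqrt{d_1d_2}\Big(\frac1w+\frac u{d_1}\Big)\le\frac{\sqrt{d_1d_2}}{\ell_r}(1+18x).\qedhere
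\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hess}]
We may assume $\EE Y=0$ and $\Var Y=1$. Let $(\zeta_t)$ be a Brownian motion with $\zeta_1=\zeta$, and put $f_t=\EE[\nabla F(\zeta_1)\mid\zeta_t]$. This is an $h$-Lipschitz function of $\zeta_t$. The Clark--Ocone formula gives $\int_0^1\EE|f_t|^2dt=1$. For every Lipschitz $k\in C^1(\RR)$, it also gives
\[
\EE[Yk(Y)]=\EE[k'(Y)\Gamma],\qquad\Gamma=\int_0^1\langle f_t,f_1\rangle\,dt,\qquad\EE\Gamma=1.
\]
Condition on $\zeta_t$ and use the Gaussian Poincar\'e inequality twice:
\[
\Var\langle f_t,f_1\rangle=\EE\Var(\langle f_t,f_1\rangle\mid\zeta_t)+\Var|f_t|^2\le\big((1-t)+4t\big)h^2\,\EE|f_t|^2 .
\]
Hence $\sqrt{\Var\Gamma}\le2h\int_0^1(\EE|f_t|^2)^{1/2}dt\le2h$. For a continuous test function with values in $[0,1]$, the solution of Stein's equation has $|k'|\le2$. Thus $\dtv(Y,\cN)\le2\EE|\Gamma-1|\le4h$.
\end{proof}

\subsection{Deterministic preliminaries}\label{sec:det}

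\paragraph{Choice of the contour.}
Write $\theta=v+\sqrt{\kappa+u^2}$, where $\kappa=pq/|w|^2+(p+q)\sum_j|h_j|^2$. Choose a point of $(0,\ell_r)$ at which $\theta\le1-3\delta/4$. With $c_0=\delta/32$, let $w_+$ be the nearest point of $[c_0\ell_r,(1-c_0)\ell_r]$, and let $w_-=(1-c_0)w_+$.

The function $w\theta(w)$ increases on $(0,\ell_r)$, which controls $\theta$ when $w$ is lowered. Raising $w$ to $c_0\ell_r$ multiplies $v$ and $\kappa$ by at most $(1-c_0)^{-2}$, and there $u\le c_0v$. So on $[w_-,w_+]$,
\[
\theta\le(1+c_0)(1-c_0)^{-3}(1-3\delta/4)\le1-\delta/2.
\]
We fix $w_0=(w_-+w_+)/2$. The inequality $\theta(w_0)\le1-\delta/2$ implies
\begin{equation}\label{eq:basic}
\sum_j\ell_j^{-1}\le1-\frac\delta2,\qquad q\sum_j\ell_j^{-2}\le1,\qquad p\le\sqrt{pq}\le\ell_r,\qquad g^{-2}\le\varsigma^2\le2,\qquad\xi_2\asymp q .
\end{equation}

Let $0<t<\ell_r$. Then $\theta(w)\le\theta(t)$ if $|w|=t$. The same holds if $|w|\ge t$ and $|\arg w|\ge2\pi/3$. Indeed, there $|w-\ell_j|^2\ge\ell_j(\ell_j+|w|)$, so $\kappa$, $v$ and $u+v$ are no larger than at $t$, and $\theta$ is nondecreasing as a function of these three quantities. Consequently, on the set
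\[
\Omega=\{w_-\le|w|\le w_+\}\cup\{|w|\ge w_-,\ |\arg w|\ge2\pi/3\}\supset\gamma
\]
we have $\theta\le1-\delta/2$, $|w|\gtrsim\ell_r$ and $|w-\ell_j|\asymp|w|+\ell_j$.

\paragraph{The functions $a$, $b$ and $\varphi$.}
Take $\beta_1=\beta_2=0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|S_1|+|\Pi|^{1/2}\le\sqrt{\theta(w)\theta(w')},
\end{equation}
and this remains true if every summand of $S_1$ and $\Pi$ is replaced by its modulus. Direct calculation gives
\begin{equation}\label{eq:dd}
\frac{wa(w)-w'a(w')}{w-w'}=1-S_1,\qquad\frac{a(w)-a(w')}{w-w'}=-\frac p{ww'}-S_0,
\end{equation}
and the same with $(b,q)$ in place of $(a,p)$. Multiplying out, we find
\[
\frac{\varphi(w)-\varphi(w')}{w-w'}=(1-S_1)^2-\Pi .
\]
For $w,w'\in\Omega$, this has modulus $\asymp1$ by \eqref{eq:CS}. It is positive if $w'=\bar w$ or if both points are real. Thus $\varphi$ is bi-Lipschitz on $\Omega$, it increases on $\Omega\cap\RR$, and $\operatorname{Im}\varphi(w)/\operatorname{Im}w\asymp1$.

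We have $|a-1|\le p/|w|+u+v\le\theta$. Also, \eqref{eq:dd} for $b$ gives $wb(w)=(w+\xi_2)(1-S_1(w,-\xi_2))$, where $|S_1(w,-\xi_2)|\le1-\delta/2$ on $\Omega$. Hence
\begin{equation}\label{eq:ab}
|a(w)|\asymp1,\qquad|wb(w)|\asymp|w+\xi_2|\qquad(w\in\Omega),
\end{equation}
and $\varphi(w)$ has the sign of $w+\xi_2$ on $\Omega\cap\RR$. On $\gamma$, we have $|w+\xi_2|\asymp q+|w|$.

The functions $a,b$ have only real zeros and decrease between consecutive poles. For any admissible $w_0$, they are positive on $(0,w_0]$, and $a>0$ on $(-\infty,-w_0]$. So the only zero of $wa$ inside $\gamma$ is $-\xi_1$, and the only zero of $wb$ there is $-\xi_2$. Since $b=a+(q-p)/w$,
\begin{equation}\label{eq:phia}
\frac{\varphi'}a=(wa)'+wb'+(q-p)\frac{(wa)'}{wa}.
\end{equation}
The singular part of \eqref{eq:phia} inside $\gamma$ is $-q/w+(q-p)/(w+\xi_1)$. The same holds after exchanging $(a,p,\xi_1)$ and $(b,q,\xi_2)$. Taking residues gives
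\begin{equation}\label{eq:Bint}
B=\frac1{\pi\ii}\oint_\gamma s(w)\Big(\frac{\varphi'}a+\frac{\varphi'}b\Big)dw .
\end{equation}

\paragraph{Matrix notation.}
Put
\[
A=\begin{pmatrix}0&M\\M^\T&0\end{pmatrix},\qquad X=\begin{pmatrix}0&Z\\Z^\T&0\end{pmatrix},\qquad P=\diag(UU^\T,VV^\T).
\]
Let $E_1,E_2$ be the projections onto the two blocks of coordinates, and let $\bar k=3-k$. For deterministic $H$, we have $\EE XHX=\cS[H]+\cO[H]$, where
\[
\cS[H]=\sum_kE_k\tr(E_{\bar k}H),\qquad\cO[H]=\sum_kE_kH^\T E_{\bar k}.
\]
The map $\cO$ is a contraction in every Schatten norm.

For $w\in\Omega$, factor $w=\omega_1\omega_2$ with $\omega_2>0$, and define
\[
m=(\omega_1E_1+\omega_2E_2-A)^{-1},\qquad G=(m^{-1}+\cS[m]-X)^{-1},\qquad\Delta=G-m.
\]
Both $m$ and $G$ are complex symmetric. We have $G=(z_1E_1+z_2E_2-A-X)^{-1}$ with $z_1=\omega_1b$ and $z_2=\omega_2a$. Since $z_1z_2=\varphi$, the blocks of $G$ are
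\begin{equation}\label{eq:blocks}
G_{11}=z_2(\varphi-\hat M\hat M^\T)^{-1},\qquad G_{12}=(\varphi-\hat M\hat M^\T)^{-1}\hat M,\qquad G_{22}=z_1(\varphi-\hat M^\T\hat M)^{-1}.
\end{equation}
The analogous formulas for $m$ give $\|m_{12}\|_\F^2=v$ and $\|m_{11}\|_\F\|m_{22}\|_\F=\theta-v$.

We choose the factorization so as to balance the blocks. If $\omega_2^2=q+|w|$, then $\|m_{11}\|_\F^2\le2$ and $\|m_{22}\|_\F^2\le1$. If the larger of these exceeds $1-\delta/4-v$, rescale $\omega_2$ to make it equal to this number. As $1-\delta/4-v\ge\max(\delta/4,\theta-v)$, we obtain $\omega_2\asymp\sqrt{q+|w|}$ and
\begin{equation}\label{eq:gauge}
\|m_{12}\|_\F^2+\max_k\|m_{kk}\|_\F^2\le1-\delta/4 .
\end{equation}
The choice is the same for $w$ and $\bar w$. With $\eta=\sqrt{q+|w|}/|w|$, we then have
\begin{equation}\label{eq:m}
\|m\|\lesssim\eta\lesssim g^{-1},\qquad\|m\|_\F\lesssim1,\qquad\|Pm\|_\F\lesssim\varsigma,\qquad|z_1|+|z_2|\lesssim\sqrt{q+|w|}.
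\end{equation}

\subsection{Proof of Theorem \ref{thm:rep}}

The statement is vacuous unless $g$ is large enough, which we assume. The next lemma uses the method of random characteristics \cite{vsw}.

\begin{lemma}\label{lem:flow}
Let $w\in\Omega$. With probability at least $3/4$, the matrix $G$ exists, $\|G\|_\F\lesssim1$ and $\|\cS[\Delta]\|\lesssim\eta$. If $w$ is real, then on the same event there is $x=\varphi(w)+O(\eta^2|w|)$ such that $\hat M\hat M^\T$ has as many eigenvalues above $x$ as $MM^\T$ has above $w$.
\end{lemma}

\begin{proof}
Let $Z_t$ be a matrix Brownian motion with $Z_1=Z$, and form $X_t$ from it. Solve the ordinary differential equation
\[
\frac d{dt}\mathbf z_t=\cS[G_t],\qquad G_t=(\mathbf z_t-A-X_t)^{-1},\qquad\mathbf z_0=\omega_1E_1+\omega_2E_2 .
\]
The solution $\mathbf z_t=z_1(t)E_1+z_2(t)E_2$ exists as long as $G_t$ stays bounded. It\^o's formula gives
\[
dG_t=G_t\,dX_t\,G_t+G_t\cO[G_t]G_t\,dt,\qquad G_0=m.
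\]
Let $T_t$ be the $2\times2$ matrix with entries $\tr(G_tE_k\bar G_tE_l)=\|(G_t)_{kl}\|_\F^2$, and let $\vartheta_t$ be its largest row sum. Let $\tau$ be the first time at which $\vartheta_t=2/(1-t+\delta/8)$, or $1$ if there is no earlier such time.

Consider $\|G_t\|_4^4=\tr(G_t\bar G_t)^2$. Its drift is a sum of boundedly many terms. Each is a trace of six resolvents, or a product of two traces with $2+4$ or $3+3$ resolvents, with projections inserted. By H\"older's inequality and $\|G_t\|_3^6\le\|G_t\|_\F^2\|G_t\|_4^4$, the drift is at most $C\vartheta_t\|G_t\|_4^4$ with $C$ absolute. Gronwall's lemma yields
\begin{equation}\label{eq:four}
\EE\|G_{t\wedge\tau}\|_4^4\le(9/\delta)^{2C}\|m\|_4^4\lesssim\eta^2 .
\end{equation}

With $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, It\^o's formula also gives $dT_t=T_tJT_t\,dt+dR_t$, where $R_0=0$. The first term is the $\cS$-part of the covariation of $G_t$ and $\bar G_t$. The entries of $R_t$ have drift at most $C\|G_t\|_4^4$ and quadratic variation at rate at most $C\|G_t\|_6^6$. Likewise, $\tr E_kG_t$ has drift at most $\|G_t\|_3^3$ and quadratic variation at rate at most $C\|G_t\|_4^4$. Before time $\tau$ we have $\|G_t\|_\F\lesssim1$. So \eqref{eq:four} and the inequalities of Doob and Markov show that, with probability at least $3/4$,
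\[
\sup_{t\le\tau}\big(\|R_t\|+\|\cS[G_t-m]\|\big)\lesssim\eta .
\]
On this event, \eqref{eq:gauge} gives $\vartheta_t\le1-\delta/8+\int_0^t\vartheta_{t'}^2\,dt'$ for $t\le\tau$. Hence $\vartheta_t\le1/(1-t+\delta/8)$, and $\tau=1$. Moreover, $\|\mathbf z_t-\mathbf z_0-t\cS[m]\|\lesssim\eta$. In particular $|z_k(1)-z_k|\lesssim\eta$, and a Neumann series gives $\|G-G_1\|_1\lesssim\eta$. This proves the first assertion.

For real $w$, the matrix $\mathbf z_t-A-X_t$ is real symmetric and invertible for all $t\le1$, so its inertia is constant. Also $z_2(t)=\omega_2(1+t(a-1))+O(\eta)>0$. By the Schur complement, the number of negative eigenvalues equals the number of eigenvalues of $(M+Z_t)(M+Z_t)^\T$ above $z_1(t)z_2(t)$. Take $x=z_1(1)z_2(1)$.
\end{proof}

Choose $\rho\asymp\ell_r$ such that $\varphi(w_+)-\varphi(w_0)$, $\varphi(w_0)-\varphi(w_-)$ and $\varphi(-w_-)-\varphi(-w_0)$ all exceed $4\rho$. Put
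\[
\mathfrak m=\min\big\{\hat\lambda_r^2-\varphi(w_0),\ \varphi(w_0)-\hat\lambda_{r+1}^2,\ \hat\lambda_{d_1}^2-\varphi(-w_0)\big\},\qquad\cE=\{\mathfrak m>\rho\}.
\]
By Lemma~\ref{lem:flow} at $w_+$, $w_-$ and $-w_-$, each entry of the minimum exceeds $3\rho$ with probability at least $3/4$. (If $p=0$, the second does so because $\varphi(w_-)>0$.) Since $|\varphi(\pm w_0)|\lesssim q+\ell_r$, lowering an entry from $3\rho$ to $2\rho$ moves a singular value by at least $cg$. Singular values are $1$-Lipschitz in $Z$, so Gaussian concentration gives
\begin{equation}\label{eq:good}
\PP(\mathfrak m\le2\rho)\le3e^{-cg^2}.
\end{equation}

On $\cE$, we have $\hat\lambda_r-\hat\lambda_{r+1}\gtrsim g$. Furthermore, for $w\in\gamma$,
\begin{equation}\label{eq:dist}
|\varphi(w)|\gtrsim|w|,\qquad\min_{i\le d_1}|\varphi(w)-\hat\lambda_i^2|\gtrsim|w| .
\end{equation}
The first bound follows from \eqref{eq:ab}. For the second, use $\operatorname{Im}\varphi$ if $|\operatorname{Im}w|\ge c|w|$. Otherwise $w$ is within $2c|w|$ of $w_0$ or of $-|w|\le-w_0$. The bound holds at these real points by the definition of $\cE$ and the growth of $\varphi$. For small $c$, it extends to $w$ by the Lipschitz property.

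The map $\varphi$ preserves the sign of the imaginary part on $\gamma$. So $\varphi(\gamma)$ winds once around the intervals $(\varphi(x_1),\varphi(x_2))$, where $(x_1,x_2)$ runs over the one or two real intervals enclosed by $\gamma$, and around no other real point. On $\cE$, these intervals contain $0,\hat\lambda_{r+1}^2,\dots,\hat\lambda_{d_1}^2$ and exclude $\hat\lambda_1^2,\dots,\hat\lambda_r^2$. Cauchy's formula now gives \eqref{eq:rep}, because
\[
D=2\tr U^\T(I-\hat U\hat U^\T)U+2\tr V^\T(I-\hat V\hat V^\T)V.
\]
This proves Theorem~\ref{thm:rep}.\qed

\subsection{Proof of Lemma \ref{lem:moments}}

By \eqref{eq:basic}, $\de\le3g^2$ and $\re\le2g^2$. Hence $\eps\gtrsim g^{-2}+\sqrt r\,g^{-3}$. As $\eps$ is small enough,
\begin{equation}\label{eq:poly}
g\text{ is large enough},\qquad d_1=p+r\lesssim g^6 .
\end{equation}
We use Gaussian integration by parts and the Poincar\'e inequality, as in \cite{ps}. The renormalized product below is familiar from \cite{ces}. Variances of logarithmic form occur in \cite{hkns} for log-determinants.

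\paragraph{Step 1: localization.}
Let $w\in\gamma$. On $\cE$, \eqref{eq:blocks} and \eqref{eq:dist} give
\begin{equation}\label{eq:crude}
\|G\|\lesssim\eta,\qquad\|G\|_\F^2\lesssim1+d_1\eta^2,\qquad\|\cS[\Delta]\|\lesssim d_1\eta .
\end{equation}
Here the $q-p$ trivial zero eigenvalues of $\hat M^\T\hat M$ contribute $(q-p)/|z_2|^2\lesssim1$ to the second bound. They contribute a constant to $\tr G_{22}$. Thus $\cS[\Delta]$ varies by $O(d_1\eta)$ over $\cE$, and the third bound follows from Lemma~\ref{lem:flow}.

Let $\chi=\min\{1,(\mathfrak m/\rho-1)_+\}$ and $\EE_\chi Y=\EE[\chi Y]/\EE\chi$. The gradient of $\chi$ is $O(1/g)$, and it vanishes outside the event in \eqref{eq:good}. Write $Y\prec y$ if $(\EE_\chi|Y|^n)^{1/n}\lesssim y$ for each fixed $n$. Applying the Gaussian $L^n$ Poincar\'e inequality to $\chi Y$, we obtain
\begin{equation}\label{eq:poincare}
\|\nabla Y\|_\F\prec y\quad\text{and}\quad\sup_\cE|Y|\lesssim g^Cy\qquad\Longrightarrow\qquad Y-\EE_\chi Y\prec y .
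\end{equation}
In every use below, the second hypothesis follows from \eqref{eq:poly} and \eqref{eq:crude}. When we integrate $\EE_\chi[X\Xi]$ by parts, for a random matrix $\Xi$, the term containing $\nabla\chi$ is $O_\F(e^{-cg^2}\sup_\cE\|\Xi\|)$. We absorb such terms in the stated errors.

\paragraph{Step 2: one resolvent.}
The derivative of $G$ in a direction $X_0$ is $GX_0G$. So \eqref{eq:poincare} and Lemma~\ref{lem:flow} give first $\|G\|_\F\prec1$ and then $\|\cS[\Delta]\|\prec\eta$. We also have
\begin{equation}\label{eq:resolvent}
G=m+m(X-\cS[m])G .
\end{equation}
Integration by parts gives $\EE_\chi\Delta=mR$, where $R=\EE_\chi(\cS[\Delta]+\cO[G])G$ up to the cutoff term. Thus $\|R\|\lesssim g^{-2}$ and $\|R\|_\F\lesssim g^{-1}$. By \eqref{eq:poincare} and then by duality, for deterministic $H$ and scalar random $Y$,
\begin{equation}\label{eq:one}
\tr(H\Delta)\prec\frac{\|H\|_\F}{g^2},\qquad\|\EE_\chi[Y\Delta]\|_\F\lesssim\frac{(\EE_\chi|Y|^2)^{1/2}}{g^2},\qquad\|H\,\EE_\chi\Delta\|_\F\lesssim\frac{\|Hm\|_\F}{g^2}.
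\end{equation}

\paragraph{Step 3: two resolvents.}
A prime on a matrix will mean evaluation at a second point $w'\in\gamma$. Put
\[
T_{kl}=\tr(mE_km'E_l),\qquad\cL\Xi=\Xi-m\cS[\Xi]m' .
\]
The matrix $T$ is symmetric. By \eqref{eq:gauge} and Cauchy--Schwarz, its absolute row sums are at most $1-\delta/4$. Solving first for the two block traces of $\Xi$, we see that $\cL$ is invertible and that
\begin{equation}\label{eq:stab}
\cL\Xi=m\,O_\F(y)\qquad\Longrightarrow\qquad\Xi=m\,O_\F(y).
\end{equation}
In the same way, $\cL^{-1}(mHm')=m\tilde Hm'$, where
\[
\tilde H=H+\cS[m\tilde Hm'],\qquad\|\tilde H-H\|\lesssim\|mHm'\|_1,\qquad\tilde E_k=\sum_l[(I-TJ)^{-1}]_{kl}E_l .
\]
For $\Xi=GHG'$, identity \eqref{eq:resolvent} and integration by parts give, up to the cutoff term,
\[
\cL\,\EE_\chi\Xi=mHm'+m\,\EE_\chi\big\{H\Delta'+(\cS[\Delta]+\cO[G])\Xi+\cO[\Xi]G'+\cS[\Xi]\Delta'\big\}.
\]
If $\|\Xi\|_\F\prec y_1$ and $\|\Xi\|_1\prec y_2$, then \eqref{eq:one} and \eqref{eq:stab} imply
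\begin{equation}\label{eq:two}
\EE_\chi\,GHG'=m\tilde Hm'+m\,O_\F\big(g^{-2}\|Hm'\|_\F+g^{-1}y_1+g^{-2}y_2\big).
\end{equation}

First take $W_k=GE_kG'$ and $W_k^0=m\tilde E_km'$, for which $y_1=g^{-1}$ and $y_2=1$. Using also \eqref{eq:poincare}, we get
\begin{equation}\label{eq:W}
\EE_\chi W_k=W_k^0+m\,O_\F(g^{-2}),\qquad\|\cS[W_k-W_k^0]\|\prec g^{-2}.
\end{equation}
At $w'=\bar w$, this gives $\EE_\chi\|PG\|_\F^2\lesssim\varsigma^2+\varsigma g^{-2}\lesssim\varsigma^2$. Hence $\|PG\|_\F\prec\varsigma$ by \eqref{eq:poincare}.

Next define
\[
Q=\varphi'(w)\diag\Big(\frac{\omega_1}aUU^\T,\frac{\omega_2}bVV^\T\Big).
\]
By \eqref{eq:ab}, $\|Q\|\lesssim1/\eta$. By \eqref{eq:rep} and \eqref{eq:Bint},
\begin{equation}\label{eq:DQ}
D=-2\,\cI_w[\tr QG]\quad\text{on }\cE,\qquad B=-2\,\cI_w[\tr Qm].
\end{equation}
Let $\tilde Q$ always be formed with $w'=w$, and put $N=\tilde Qm$, $\dot m=m\tilde Qm$ and $L=GQG$. Then $\|N\|_\F\lesssim\varsigma/\eta$ and $\|\dot m\|_\F\lesssim\varsigma$. Also $\|L\|_\F\prec\varsigma$ and $\|L\|_1\prec\varsigma^2/\eta$. So \eqref{eq:two} and \eqref{eq:poincare} give
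\begin{equation}\label{eq:L}
\EE_\chi L=\dot m+O_\F(\varsigma g^{-2}),\qquad\tr QG-\EE_\chi\tr QG\prec\varsigma .
\end{equation}

\paragraph{Step 4: three resolvents.}
For functions of $(m,m')$, let $\partial$ be the derivative in $m$ in the direction $\dot m$. Let $\partial'$ be the derivative in $m'$ in the direction $\dot m'$. For $\Xi_k=GE_kL'$, integration by parts gives, up to the cutoff term,
\[
\cL\,\EE_\chi\Xi_k=m\,\EE_\chi\big\{(E_k+\cS[W_k])L'+\cO[W_k]L'+(\cS[\Delta]+\cO[G])\Xi_k+\cO[\Xi_k]G'+\cS[\Xi_k]\Delta'\big\}.
\]
By \eqref{eq:W} and \eqref{eq:L}, the first term in braces has mean $\tilde E_k\dot m'+O_\F(\varsigma g^{-2})$. The other four have means $O_\F(\varsigma g^{-2})$, because $\|W_k\|\lesssim g^{-2}$, $\|\Xi_k\|_\F\prec\varsigma/g$ and $\|\Xi_k\|_1\prec\varsigma$. Differentiating $W_k^0=m(E_k+\cS[W_k^0])m'$ gives $\cL\,\partial'W_k^0=m\tilde E_k\dot m'$. Therefore
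\begin{equation}\label{eq:three}
\EE_\chi\Xi_k=\partial'W_k^0+m\,O_\F(\varsigma g^{-2}).
\end{equation}

\paragraph{Step 5: mean and covariance.}
Put $\underline{XG}=XG-(\cS[G]+\cO[G])G$. By \eqref{eq:resolvent} and the equation for $\tilde Q$,
\begin{equation}\label{eq:master}
\tr Q\Delta=\tr(N\underline{XG})+\tr(N\cO[G]G)+\tr(N\cS[\Delta]\Delta).
\end{equation}
The first term has exponentially small mean, by integration by parts and $\|GN\|_\F\lesssim1$. The last term is $\prec\eta\|N\|_\F g^{-2}\lesssim\varsigma g^{-2}$, by \eqref{eq:one}. The middle term has gradient $O(\eta^3\|N\|_\F)$, so it differs from its mean by $\prec\varsigma g^{-2}$.

Let $\hat\Psi(m,m')=-\log\det(I-TJ)$. The formula for $\tilde E_k$ shows that
\[
\partial\hat\Psi=\sum_k\tr(\dot m\tilde E_km'E_{\bar k}).
\]
At $w'=w$, we have $\cO[G]G=\sum_kE_{\bar k}W_k$. So \eqref{eq:W} and a transposition give
\begin{equation}\label{eq:mean}
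\EE_\chi\tr Q\Delta=\partial\hat\Psi|_{w'=w}+O(\varsigma g^{-2}).
\end{equation}

Now take the bilinear covariance of \eqref{eq:master} with $\tr Q'G'$. By \eqref{eq:L}, the last two terms contribute $O(\varsigma^2g^{-2})$. In the first term, integration by parts leaves only the derivative of $\tr Q'G'$ and an exponentially small cutoff term. For deterministic $H_1$ and symmetric $H_2$,
\[
\EE\tr(H_1X)\tr(H_2X)=2\sum_k\tr(E_kH_1E_{\bar k}H_2).
\]
Thus the first term contributes $2\sum_k\EE_\chi\tr(E_kGNE_{\bar k}L')=2\sum_k\tr(E_{\bar k}m\tilde Q\,\EE_\chi\Xi_k)$. By \eqref{eq:three},
\begin{equation}\label{eq:cov}
\operatorname{Cov}_\chi(\tr QG,\tr Q'G')=2\,\partial\partial'\hat\Psi+O(\varsigma^2g^{-2}).
\end{equation}

\paragraph{Step 6: identification of the derivatives.}
Embed $m$ in a family with parameters $(\omega_1,\omega_2,\beta_1,\beta_2)$ by multiplying its restriction to the range of $E_k(I-P)$ by $e^{\beta_k}$. Do the same for $m'$. Then $T_{12}=S_1$ and $T_{11}T_{22}=\Pi$, where each $\beta_k$ in $\Pi$ is the sum of the two corresponding parameters. Hence $\hat\Psi=\Psi$ on this family.

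The matrix $\tilde Q=Q+\cS[\dot m]$ is scalar on each of the ranges of $E_kP$ and $E_k(I-P)$. So $\dot m$ is tangent to the family. Comparing the four scalars gives
\[
\partial\beta_1=-\frac{\varphi'}a,\qquad\partial\beta_2=-\frac{\varphi'}b,\qquad
\partial(\omega_1+\tr m_{22})=-\frac{\omega_1\varphi'}a,\qquad\partial(\omega_2+\tr m_{11})=-\frac{\omega_2\varphi'}b .
\]
The product of $\omega_1+\tr m_{22}$ and $\omega_2+\tr m_{11}$ is $w(1+pe^{\beta_1}/w+s)(1+qe^{\beta_2}/w+s)$. Differentiating it at $\beta_1=\beta_2=0$ gives
\[
-2w\varphi'=\varphi'\,\partial w+pb\,\partial\beta_1+qa\,\partial\beta_2 .
\]
Thus $\partial w=pb/a+qa/b-2w$, that is, $\partial=-\cD_w-2w\partial_w$.

The part $w\partial_w$ integrates to zero under $\cI_w$. This is also true on the diagonal $w'=w$, since $\Psi$ is symmetric. Finally, $\oint_\gamma|dw|/|w|\le C$. Integrating \eqref{eq:mean} and \eqref{eq:cov} in \eqref{eq:DQ} proves the lemma for $\EE_\chi$. As $0\le D\le4r\lesssim g^6$, the bound \eqref{eq:good} lets us replace $\EE_\chi$ by $\EE$.\qed

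\subsection{Proof of Lemma \ref{lem:lower}}\label{sec:lower}

\paragraph{A sum of squares.}
The series
\[
\Psi=\sum_{n\ge1}\frac{(S_1+\sqrt\Pi)^n+(S_1-\sqrt\Pi)^n}n
\]
has nonnegative coefficients in $(S_1,\Pi)$, and it contains $2S_1+\Pi+\Pi^2/2$. Expanding $S_1$ and $\Pi$ into their summands, we get
\begin{equation}\label{eq:series}
\Psi=\sum_\pi c_\pi f_\pi(w)f_\pi(w')e^{k_\pi\beta_1+l_\pi\beta_2},\qquad c_\pi\ge0 .
\end{equation}
Each $f_\pi$ is an integer power of $w$ times a product of functions $h_j$. For any admissible $w_0$, \eqref{eq:CS} gives absolute and uniform convergence for $(w,w')$ near $\gamma\times\gamma$ and $\beta_1,\beta_2$ near $0$. Put
\[
\cA(f)=\cI_w[f\varphi'/a],\qquad\cB(f)=\cI_w[f\varphi'/b],\qquad[f]_{kl}=\cI_w\big[\cD_w(fe^{k\beta_1+l\beta_2})\big].
\]
Then $[f]_{kl}=[f]_{00}+k\cA(f)+l\cB(f)$, and
\begin{equation}\label{eq:sos}
\sigma^2=8\sum_\pi c_\pi[f_\pi]_{k_\pi l_\pi}^2 .
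\end{equation}
After inserting \eqref{eq:series} in \eqref{eq:musigma}, every integral is a sum of residues of a real rational function at $0$, $-\xi_1$ and $-\xi_2$. So all terms are real and independent of $w_0$. Keeping a few of them,
\begin{equation}\label{eq:keep}
\frac{\sigma^2}8\ge pq[1/w]_{11}^2+\sum_j\Big(2\ell_j[h_j]_{00}^2+p[h_j]_{10}^2+q[h_j]_{01}^2+pq^2[h_j/w]_{12}^2\Big).
\end{equation}
We have $\cA(h_j)=[h_j]_{10}-[h_j]_{00}$ and $\cB(h_j)=[h_j]_{01}-[h_j]_{00}$. Since $\ell_jh_j/w=h_j-1/w$, also
\[
\Gamma_j:=\cA(h_j)+\cB(h_j)-\cB(1/w)=\ell_j[h_j/w]_{12}-[h_j]_{01}+[1/w]_{11}.
\]
Therefore \eqref{eq:keep} and \eqref{eq:basic} imply
\begin{equation}\label{eq:AB}
\sigma^2\gtrsim\sum_j\Big(p\,\cA(h_j)^2+\frac{q\ell_j}{q+\ell_j}\cB(h_j)^2+\frac{pq^2}{\ell_j^2}\Gamma_j^2\Big).
\end{equation}

\paragraph{The residues.}
The quantities $\cA(h_j)$ are needed only if $p\ge1$. In that case, put
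\[
y=\frac p{\xi_1}=1-\sum_i\frac1{\ell_i+\xi_1},\qquad\Sigma=\sum_i\frac1{\ell_i(\ell_i+\xi_1)} .
\]
The constant term of the Laurent series of \eqref{eq:phia} at $0$ is $(q/p)(1+s(0))=(q/p)(y-\xi_1\Sigma)$. The residues at $0$ and $-\xi_1$ give
\[
\cA(h_j)=-\frac q{\ell_j^2}+\frac{q(y-\xi_1\Sigma)}{p\ell_j}-\frac{q-p}{\xi_1(\ell_j+\xi_1)}
=\frac1{y(\ell_j+\xi_1)}\Big(y^2-\frac{pq}{\ell_j^2}-q\Sigma-\frac{pq\Sigma}{y\ell_j}\Big).
\]
Evaluate $u,v,\kappa$ at $w_0$. Then $v-u=\sum_i(\ell_i-w_0)^{-1}\ge1-y$, so $\sqrt\kappa\le1-\delta/2-v\le y-u-\delta/2$. It follows that
\[
\frac{pq}{\ell_j^2}+q\Sigma\le\kappa\le y(y-u-\delta/2),\qquad\frac{pq\Sigma}{y\ell_j}\le\frac{w_0^2y^2}{y\ell_j}\cdot\frac u{w_0}\le yu .
\]
Hence $\cA(h_j)\ge\delta/(2(\ell_j+\xi_1))\gtrsim1/\ell_j$. The same calculation with the two dimensions exchanged is valid for all $p\ge0$. It gives $\cB(h_j)\ge\delta/(2(\ell_j+\xi_2))\gtrsim1/(q+\ell_j)$.

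The number $\cB(1/w)$ is the sum of the residues of $\varphi'/(bw^2)$ outside $\gamma$, where
\[
\frac{\varphi'}b=1+s+2ws'-\frac pw-(q-p)\frac{(wb)'}{wb}.
\]
The terms $s+2ws'$ contribute $3\sum_i\ell_i^{-2}$. Each distinct pole $\ell_i$ of $b$ is paired with the zero of $b$ immediately to its left, which lies in $(w_0,\ell_i)$. So the last term contributes a nonpositive amount, and $\cB(1/w)\le3/q$.

Consequently $\Gamma_j\gtrsim1/\ell_j$ if $p\ge1$ and $\ell_j\le cq$, with $c$ small enough. If $\ell_j>cq$, then $pq^2/\ell_j^4\lesssim p/\ell_j^2$. In both cases, the $j$th term of \eqref{eq:AB} is
\[
\gtrsim\frac p{\ell_j^2}+\frac{pq^2}{\ell_j^4}+\frac{q\ell_j}{(q+\ell_j)^3}\asymp\frac1{g_j^4}\Big(p+q\Big(\frac{\ell_j}{q+\ell_j}\Big)^5\Big)\ge\frac{\de}{g_j^4}.
\]
Summing over $j$ proves the lemma.\qed

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:explicit}}

We may assume that $\eps$ is small enough. Choose an even function $f$ with values in $[0,1]$, equal to $1$ where $x^2\le\varphi(w_0)-\rho$ and to $0$ where $x^2\ge\varphi(w_0)+\rho$. We can take $f$ to be the convolution of the indicator of an interval with a fixed smooth bump rescaled to width $cg$. Its Fourier transform then satisfies $\int t^2|\hat f(t)|\,dt\lesssim g^{-2}$.

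Put $D_f=2\tr Pf(A+X)$. For real symmetric $H_0,H_1$, Duhamel's formula gives
\[
\Big\|\frac{d^2}{dx^2}e^{\ii t(H_0+xH_1)}\Big\|_1\le t^2\|H_1\|_\F^2 .
\]
So the Hessian of $D_f$, as a function of $Z$, has operator norm $\lesssim g^{-2}$ everywhere.

The variables $D_f$ and $D$ agree on $\cE$, and both lie in $[0,4r]$. By \eqref{eq:good} and \eqref{eq:poly}, Lemma~\ref{lem:moments} holds for $D_f$ too, and $\PP(D\ne D_f)\lesssim\eps$. We have $\varsigma^2\le2$, and $\varsigma^2\le\sqrt{r\re}/g^2$ by Cauchy--Schwarz. Hence Lemma~\ref{lem:lower} gives, for $Y=D$ and for $Y=D_f$,
\[
\frac1{g^2\sigma}+\frac{|\EE Y-\mu|}\sigma\lesssim\frac1{\sqrt{\re\de}},\qquad\Big|\frac{\Var Y}{\sigma^2}-1\Big|\lesssim\frac{\sqrt r}{\de\sqrt{\re}} .
\]
The two right sides add up to $\eps$. Apply Lemma~\ref{lem:hess} to $D_f$. Both theorems follow, because the total variation distance between $\cN(x,y)$ and $\cN(0,1)$ is at most $|x|+2|y-1|$.\qed

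\subsection{Proofs of Lemma \ref{lem:closed} and Theorem \ref{thm:closed}}

Put $\nu=\sum_j\ell_j^{-1}$, $\sigma_1^2=q\sum_j\ell_j^{-2}$ and $\kappa_0=q/\ell_r$. By hypothesis, $\nu$ and $\sigma_1$ are small enough. Also $\kappa_0\lesssim1$, and
\begin{equation}\label{eq:small}
\sigma_1^2\le\nu\kappa_0,\qquad\nu\le r/\ell_r,\qquad\nu^2\le r\sigma_1^2/q,\qquad\sigma\gtrsim\sigma_1,
\end{equation}
where the last bound is from Lemma~\ref{lem:lower}. Replace $w_0$ by $\min(w_0,4q)$. This is admissible, since $\theta(4q)\le1/4+O(\nu)$ if $4q<w_0$. On the new contour,
\[
|w|\asymp q,\qquad|h_j|\asymp1/\ell_j,\qquad|1+p/w|\asymp|1+q/w|\asymp1,\qquad pq/|w|^2\le1-\delta/2 .
\]

Let $\cD^0$ and $\cD^1$ be obtained from $\cD_w$ by replacing the function $s$ by the constants $0$ and $s(0)=-\nu$, respectively. In the basis $\partial_{\beta_1},\partial_{\beta_2},w\partial_w$, the coefficients of $\cD_w$ are $O(1)$. Those of $\cD_w-\cD^0$ are $O(\nu)$, and those of $\cD_w-\cD^1$ are $O(\sigma_1^2)$. For $i=0,1$ and $n,k\ge0$,
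\begin{equation}\label{eq:zero}
\cI_w\big[w^{-n}\cD^i(w^{-k}e^{k\beta_1+k\beta_2})\big]=0 .
\end{equation}
Indeed, the expression in brackets is analytic outside $\gamma$ and vanishes at infinity.

Write $[f_\pi]$ for $[f_\pi]_{k_\pi l_\pi}$, and $[f_\pi]^0$ for the same number formed with $\cD^0$. Let $\|f_\pi\|$ be the product of the suprema on $\gamma$ of the factors of $f_\pi$. For $n_0+n_1\le2$, consider the terms of \eqref{eq:series} with at least $n_0$ factors from $S_0$ and at least $n_1$ from $S_1$. Over these terms,
\[
\sum c_\pi\|f_\pi\|^2\lesssim\sigma_1^{2n_0}\nu^{n_1}.
\]
The series converges geometrically, so this remains true with any fixed power of the degree of $\pi$ inserted. We suppress such powers in bounds on single terms. For example, $|[f_\pi]|+|[f_\pi]^0|\lesssim\|f_\pi\|$.

A term free of $S_0$ has $f_\pi=w^{-k}h_{j_1}\cdots h_{j_n}$ and $k_\pi=l_\pi=k$. Note that $h_j(w)-h_j(0)=wh_j(w)/\ell_j$. Replacing each $h_j$ by $h_j(0)$ and $\cD_w$ by $\cD^1$, and using \eqref{eq:zero}, we find
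\begin{equation}\label{eq:free}
|[f_\pi]|\lesssim(\sigma_1^2+n\kappa_0)\|f_\pi\|,\qquad
\big|\cI_w\big[f_\pi\cD_w(f_\pi e^{k\beta_1+k\beta_2})\big]\big|\lesssim(\sigma_1^2+n\kappa_0)\|f_\pi\|^2 .
\end{equation}
The terms containing $S_0$ contribute $O(\sigma_1^2)$ to $\mu-B$. So \eqref{eq:free} and \eqref{eq:small} give
\[
|\mu-B|\lesssim\sigma_1^2+\nu\kappa_0\lesssim\sigma_1\sqrt{rq}/\ell_r .
\]

For the variance, the part of $\Psi$ that is linear in $(S_0,S_1)$ is
\begin{equation}\label{eq:linear}
\big(2S_1+(pe^{\beta_1}+qe^{\beta_2})S_0\big)\sum_{k\ge0}\Big(\frac{pqe^{\beta_1+\beta_2}}{ww'}\Big)^k .
\end{equation}
Of the other terms, those containing $S_0$ contribute $O(\nu\sigma_1^2)$ to \eqref{eq:sos}. Those free of $S_0$ contribute $O(\sigma_1^4+\nu^2\kappa_0^2)$, by \eqref{eq:free}.

In \eqref{eq:linear}, we have $f_\pi=w^{-k}h_j$ and $|[f_\pi]-[f_\pi]^0|\lesssim\nu\|f_\pi\|$. For the terms from $S_1$, splitting off $h_j(0)$ and using \eqref{eq:zero} improves this to $(\nu q/\ell_j+\sigma_1^2)\|f_\pi\|$. So replacing $\cD_w$ by $\cD^0$ in the contribution of \eqref{eq:linear} costs $O(\nu\sigma_1^2)$.

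When $s\equiv0$, we have $\varphi'/a=\psi_1$, $\varphi'/b=\psi_2$ and $pb/a+qa/b=w(2-\psi)$. The residue at $\ell_j$ then gives
\[
[w^{-k}h_j]^0_{k_1k_2}=\ell_j^{-k-1}\big(k_1\psi_1(\ell_j)+k_2\psi_2(\ell_j)-\ell_j\psi'(\ell_j)\big).
\]
Thus \eqref{eq:linear}, with $\cD^0$, contributes exactly $\sigma_0^2$. By \eqref{eq:small},
\[
|\sigma^2-\sigma_0^2|\lesssim\nu\sigma_1^2+\nu^2\kappa_0^2\lesssim\sigma^2r/\ell_r .
\]
This proves Lemma~\ref{lem:closed}.

The first bound of Theorem~\ref{thm:closed} follows from this lemma and Theorem~\ref{thm:explicit}. For the second, we may assume that $d_2/\ell_r$ is small enough. Then $\psi_k(\ell_j)=1+O(q/\ell_j)$ and $\ell_j\psi'(\ell_j)=O(q/\ell_j)$. Hence $\mathcal V(\ell_j)=8d_\star\ell_j^{-2}(1+O(q/\ell_j))$, and the second bound follows from the first.\qed

\subsection{Proof of Theorem \ref{thm:opt}}

\paragraph{Part (i).}
As $\lambda\to\infty$, we have $\theta_\star\to0$, $\re\to r_0$ and $\de\to d_\star\ge r$. So $\lim\eps\le2n^{-1/2}$, where $n=r_0d_\star$. For fixed $Z$, the expansion of \cite[Theorem 1 and Section 3]{xia} gives
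\[
D=2\|(I-UU^\T)ZV\Lambda^{-1}\|_\F^2+2\|(I-VV^\T)Z^\T U\Lambda^{-1}\|_\F^2+o(\lambda^{-2}).
\]
Hence $\lambda^2D/2$ converges in law to $\chi^2_n$, and $\mathcal K(D)\to\mathcal K(\chi^2_n)$. This limit is positive for each $n$. By the Edgeworth expansion, the standardized $\chi_n^2$ distribution function equals
\[
\Phi(x)+\frac{\sqrt2}{3\sqrt n}(1-x^2)\Phi'(x)+o(n^{-1/2}).
\]
Suppose a normal distribution function were within $o(n^{-1/2})$ of this along a subsequence. The points $x=\pm1$ would force its mean and standard deviation to be $o(n^{-1/2})$ and $1+o(n^{-1/2})$. The point $x=0$ then gives a contradiction. Thus $\inf_n\sqrt n\,\mathcal K(\chi_n^2)>0$.

\paragraph{Part (ii).}
We use two known limits in probability. First, $\hat\lambda_1/\sqrt d\to2$ for $t<1$ \cite{bgn}. Second, let $\mathbf x,\mathbf y$ be independent uniform unit vectors in $\RR^d$. By \cite[Theorem 2.1]{baiklee},
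\begin{equation}\label{eq:BL}
d^{-1}\log\EE_{\mathbf x,\mathbf y}\exp\big(t'\sqrt d\,\mathbf x^\T Z\mathbf y\big)\to t'^2/2\qquad(|t'|<1).
\end{equation}

Let $\phi(t')$ be the left side of \eqref{eq:BL} with $\diag(\hat\lambda_2,\dots,\hat\lambda_d)$ in place of $Z$, and with unit vectors in $\RR^{d-1}$. By the quarter-circle law and the first limit, these diagonal entries are uniformly within $o(\sqrt d)$ of the singular values of a standard Gaussian matrix of order $d-1$. Hence $\phi(t')\to t'^2/2$. By convexity, $\phi'(t')\to t'$ uniformly on $[0,t]$, in probability.

The law of $\hat M$ has density proportional to $\exp(\lambda_1U^\T\hat MV)$ with respect to that of $Z$. Give each pair of singular vectors a random sign. Conditionally on the singular values, the coordinates $(x_i)$ and $(y_i)$ of $U$ and $V$ in the two singular bases then have density proportional to $\exp(\lambda_1\sum_i\hat\lambda_ix_iy_i)$ on the product of the spheres. So $(x,y)=(x_1,y_1)$ has conditional density
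\[
f(x,y)\propto\exp\big(\lambda_1\hat\lambda_1xy+d\,\phi(tk)\big)\,k^{d-3},\qquad k=\sqrt{(1-x^2)(1-y^2)},
\]
on $(-1,1)^2$. Put $R=x^2/(1-x^2)+y^2/(1-y^2)$, so that $2|xy|\le kR$. Uniformly in $(x,y)$,
\begin{align*}
d^{-1}(x\partial_x+y\partial_y)\log f&=\frac{2t\hat\lambda_1}{\sqrt d}\,xy-R\Big(1-\frac3d+tk\,\phi'(tk)\Big)\\
&\le-R\big((1-tk)^2-o_\PP(1)\big).
\end{align*}
With probability tending to one, $f$ is therefore nonincreasing along rays from the origin. In that case $x^2+y^2=2-D/2$ has a nonincreasing conditional density on $[0,\infty)$. Averaging, its distribution function is within $o(1)$ of one that vanishes at $0$ and is concave on $[0,\infty)$.

Suppose such a function were within $1/50$ of $\Phi((\,\cdot-x_0)/x_1)$. The value at $0$ forces $x_0>2x_1$. Concavity at the points $x_0-2x_1$, $x_0-x_1$, $x_0$ then gives $\Phi(-2)+\Phi(0)-2\Phi(-1)\le4/50$, which is false. Hence $\liminf\mathcal K(D)\ge1/50$.\qed

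\end{document}
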